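\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{{\cal K}}
\newcommand{\sgg}{\sigma_{\gamma\gamma}}

\begin{document}

\begin{center}
{\Large\bf A Heavy Diphoton Resonance in Plain NMSSM\\[2mm]
without a Low Cut-off}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\vskip 3mm
A singlet pseudoscalar $a$ of the NMSSM decays into photons through a higgsino
loop. The cascade $A\to sa$ proposed for its production at $m_a=750$~GeV needs
a cut-off near 100~TeV and per-mille tuning. We show that it yields at most
about $0.04$~fb if the model extends to the GUT scale. We obtain $0.12$~fb from
$b\bar b\to H\to s\to aa$, which is driven by a dimensionful coupling. In our
examples the couplings stay perturbative up to $2\times10^{16}$~GeV, the
electroweak vacuum is the global minimum of the tree-level Higgs potential, and
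the tightest coincidence needed for the signal is at the $2\%$ level. We also
derive the stability bound $|g_{saa}|\le\sqrt2|\kappa|(m_s+2m_a)$, which limits
the resonant signal to about $0.5$~fb. Neither cascade can give the several fb
of the former 750~GeV excess with such couplings.

\section{Introduction}

The diphoton excess near 750~GeV in the 2015 LHC data corresponded to a few fb
and was not confirmed. With 139~fb$^{-1}$, the ATLAS limit on the fiducial cross
section of a narrow spin-0 resonance falls from 1.1~fb at 400~GeV to 0.03~fb at
2.8~TeV \cite{ATLASgg}. Near 750~GeV the rates of interest are now tenths of a
fb. It remains relevant to ask how strong a line the Next-to-Minimal
Supersymmetric Standard Model (NMSSM) can produce at such masses without extra
particles, and at what theoretical cost.

Badziak, Olechowski, Pokorski and Sakurai \cite{BOPS} identified the resonance
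with a pure singlet pseudoscalar $a$, which decays through a higgsino loop (see
\cite{Arrhib} for light $a$). They produced it in $A\to sa$, where $A$ is the
doublet pseudoscalar and $s$ is a 65~GeV singlet-like scalar. This vertex is
proportional to the product $\lambda\kappa$ of the singlet Yukawa couplings.
They therefore needed $|\lambda\kappa|\gtrsim1$ and a cut-off of order 100~TeV,
and they estimated the tuning at one per mille.

The later studies known to us concern lighter pseudoscalars. Benchmarks for
$A\to ha$, $a\to\gamma\gamma$ with $m_a\le200$~GeV are given in \cite{EH22}.
Ref.~\cite{Dong} finds up to 0.17~fb at 14~TeV for
$H\to aa\to\gamma\gamma+{\rm invisible}$ at $m_a\simeq195$~GeV.

In this paper we consider
\be
b\bar b\to H\to s\to aa,\qquad a\to\gamma\gamma,
\label{chain}
\ee
where the doublet scalar $H$ and the singlet scalar $s$ are both slightly heavier
than $2m_a$ and mix. The idea of producing pseudoscalar pairs from two strongly
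mixed scalars is due to \cite{EH16,DHKR}, where $a$ is lighter than 1~GeV and its
collimated decay products imitate one photon. We combine it with the heavy
pseudoscalar of \cite{BOPS}. The gain is that the $saa$ vertex contains the soft
parameter $A_\kappa$, which does not affect the running of the dimensionless
couplings. Its size is limited by vacuum stability instead. Our main tools are a
sharp bound on this vertex and an identity that writes the full Higgs potential
as a sum of non-negative terms.

Section~\ref{sec:pure} gives the rates of the earlier cascades and of
(\ref{chain}) in terms of masses and cubic couplings.
Section~\ref{sec:nmssm} determines how large these couplings can be in the NMSSM
and presents examples. Section~\ref{sec:concl} contains our conclusions. We use
the tree-level potential and one-loop renormalisation group equations (RGEs). All
our numbers are evaluations of analytic formulae, with no scan or simulation.

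\section{Diphoton rate with pure states}
\label{sec:pure}

Let $\sgg$ be the 13~TeV cross section for events with at least one decay
$a\to\gamma\gamma$. Unless stated otherwise $m_a=750$~GeV. Gauginos and sfermions
are taken to be heavy, and $v=246$~GeV.

A pure singlet $a$ has Yukawa coupling $\lambda/\sqrt2$ to higgsinos of mass
$\mu$. For $r=m_a^2/4\mu^2\le1$ the standard fermion loop gives
\be
\Gamma(a\to\gamma\gamma)=\frac{\alpha^2\lambda^2m_a^3}{128\pi^3\mu^2}
\left(\frac{\arcsin^2\sqrt r}{r}\right)^2 .
\label{Ggg}
\ee
With $\alpha=1/128$ this is $1.9\times10^{-4}\lambda^2$~GeV at $\mu=380$~GeV, and
$2.8\times10^{-4}\lambda^2$~GeV at threshold. The branching ratios into $WW$,
$ZZ$, $Z\gamma$ and $\gamma\gamma$ are 0.65, 0.23, 0.05 and $B=0.07$ \cite{BOPS}.
They do not depend on $\lambda$, so $\lambda$ may be small.

A doublet Higgs boson of mass $m$ is produced from $b\bar b$ with cross section
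\be
\sigma_0=\K(m)\,\Gamma^0_{b\bar b},\qquad
\K(m)=\frac{C_{b\bar b}(m)}{m\,(13~{\rm TeV})^2},\qquad
\Gamma^0_{b\bar b}=\frac{3m_b^2\,m\tan^2\beta}{8\pi v^2}.
\label{sigma0}
\ee
For $m=750$~GeV, ref.~\cite{Fran} gives $C_{b\bar b}=15.3$ at 13~TeV and 1.07 at
8~TeV. Up to scaling violations, the latter is also the 13~TeV value at
$m=1219$~GeV. We use a parametrisation that passes through both points,
\be
C_{b\bar b}(m)=15.3\left(\frac{m}{750~{\rm GeV}}\right)^{-4.27}
\left(\frac{13~{\rm TeV}-m}{12.25~{\rm TeV}}\right)^{15}.
\label{lumi}
\ee
It gives $\K=21.5$, $4.96$ and $0.295$~fb/GeV at $m=850$, 1067 and 1600~GeV.
We take running masses $m_b=2.3$~GeV and $m_t=145$~GeV, and a QCD factor 1.15 in
the quark widths. The total fermionic width and the tau width are then
\be
\Gamma_{f\bar f}\simeq\frac{m}{1600}\,(0.0225\tan^2\beta+71\cot^2\beta),\qquad
\Gamma_{\tau\tau}\simeq\frac{m}{1600}\,0.00332\tan^2\beta .
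\label{Gff}
\ee
As a check, these formulae give $\sigma(b\bar b\to H,A\to\tau\tau)=0.29$~fb at
$m=2$~TeV and $\tan\beta=30$. The full MSSM calculation quoted in \cite{ATLAStt}
gives 0.26~fb. We regard all absolute cross sections below, including the upper
bounds, as uncertain by about $25\%$.

The ratio of production cross section to fermionic width obeys
\be
\sigma/\Gamma_{f\bar f}\le0.74\,\K(m),
\label{recip}
\ee
which is 16~fb/GeV at 850~GeV. Gluon fusion does not raise this bound, because it
comes with the top width. At 850~GeV,
$\sigma(gg\to A)/\Gamma(A\to t\bar t)$ is roughly $(300~{\rm fb})/(40~{\rm GeV})$.

We begin with the cascade of \cite{BOPS}. A vertex $g_{Asa}Asa$ gives
\be
\Gamma(A\to sa)=\frac{g_{Asa}^2}{16\pi m_A}\,
\bar\lambda^{1/2}\Big(\frac{m_s^2}{m_A^2},\frac{m_a^2}{m_A^2}\Big)
\le\frac{g_{Asa}^2}{16\pi m_A}\Big(1-\frac{m_a^2}{m_A^2}\Big),
\label{GAsa}
\ee
where $\bar\lambda(x,y)=(1-x-y)^2-4xy$. By (\ref{recip}),
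$\sgg\le0.74\,\K(m_A)\,\Gamma(A\to sa)\,B$. The resulting bound is largest at
$m_A\simeq850$~GeV, so for any $m_A$, $m_s$ and $\tan\beta$
\be
\sgg(A\to sa)\lesssim0.35~{\rm fb}\times(g_{Asa}/v)^2 .
\label{oldbound}
\ee

This is lower than the rates reported in \cite{BOPS}. For their masses,
$m_A=850$~GeV and $m_s=65$~GeV, one has $\bar\lambda^{1/2}=0.17$. At
$\tan\beta=30$ and $|g_{Asa}|=1.5v$ we then find ${\rm BR}(A\to sa)\simeq0.05$,
where they quote about 0.3.\footnote{Their Eq.~(3) has $\bar\lambda$ in place of
$\bar\lambda^{1/2}$. Taken literally, it would give a still smaller value.}
Their examples with an acceptable Higgs mass have $|g_{Asa}|\le1.4v$ and hence
$\sgg\lesssim0.5$~fb. Moreover, a doublet component $\tilde S_{s\hat H}$ of the
light scalar opens a channel not included there,
\be
\Gamma(A\to Zs)=\frac{\tilde S_{s\hat H}^2\,m_A^3}{16\pi v^2}\,
\bar\lambda^{3/2}\Big(\frac{m_Z^2}{m_A^2},\frac{m_s^2}{m_A^2}\Big).
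\ee
Their strongest example at $\tan\beta=20$ has $|g_{Asa}|=1.3v$ and
$\tilde S_{s\hat H}=0.5$. It gives $\Gamma(A\to Zs)=48$~GeV,
$\Gamma(A\to sa)=0.40$~GeV and $\sgg\simeq0.04$~fb.

The cascade $A\to ha$ of \cite{EH22} and its partner $H\to Za$ require a non-zero
$A$--$a$ mixing angle $\theta_{Aa}$. For small angles, neglecting $m_h$ and $m_Z$,
each has width $\theta_{Aa}^2(m_A^2-m_a^2)^3/(16\pi v^2m_A^3)$. The same mixing
implies ${\rm BR}(a\to\gamma\gamma)\le
\Gamma(a\to\gamma\gamma)/[\theta_{Aa}^2\Gamma_{f\bar f}(m_a)]$, where
$\Gamma_{f\bar f}(m_a)\gtrsim1.2$~GeV. The angle cancels in the product, which is
largest at $m_A\simeq1.2$~TeV. Eqs.~(\ref{Ggg}) and (\ref{recip}) then give
\be
\sgg(A\to ha,\ H\to Za)\lesssim0.1~{\rm fb}\times\lambda^2 .
\label{habound}
\ee

We now turn to the process (\ref{chain}). We define its couplings by
$V\supset\frac12g_{saa}\,sa^2+M^2_{Hs}Hs$, so that
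\be
\Gamma_{aa}\equiv\Gamma(s\to aa)=\frac{g_{saa}^2}{32\pi m_s}
\Big(1-\frac{4m_a^2}{m_s^2}\Big)^{1/2}.
\label{Gaa}
\ee
Here $m_{H,s}$ and $\Gamma_{H,s}$ denote the masses and total widths of the
unmixed states. The two resonances may overlap, so we keep their interference.
Put $\delta=m_H-m_s$, $\epsilon=|M^2_{Hs}|/2m_s$ and
$\bar\Gamma=(\Gamma_H+\Gamma_s)/2$. When these are small compared with
$m_s-2m_a$, the amplitudes in the rest frame obey
\be
i\dot\psi_H=(m_H-\tfrac i2\Gamma_H)\psi_H+\epsilon\psi_s,\qquad
i\dot\psi_s=(m_s-\tfrac i2\Gamma_s)\psi_s+\epsilon\psi_H,
\ee
with $\psi_H(0)=1$ and $\psi_s(0)=0$. Let $N_H$, $N_s$ and $N_{Hs}$ be the time
integrals of $|\psi_H|^2$, $|\psi_s|^2$ and $\psi_H\psi_s^*$. Integrating the
equations for these bilinears gives
\be
\Gamma_HN_H+\Gamma_sN_s=1,\quad
\Gamma_sN_s=2\epsilon\,{\rm Im}N_{Hs},\quad
(\bar\Gamma+i\delta)N_{Hs}=i\epsilon(N_H-N_s).
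\ee
The probability of a decay into $aa$ is $P_{aa}=\Gamma_{aa}N_s$.
Therefore\footnote{The same two-level algebra gives the current through a double
quantum dot \cite{SN}.}
\be
\sgg=(2B-B^2)\,\sigma_0P_{aa},\qquad
P_{aa}=\frac{\Gamma_{aa}}{\Gamma_H+\Gamma_s}\,
\frac{4\epsilon^2}{4\epsilon^2+\Gamma_H\Gamma_s(1+\delta^2/\bar\Gamma^2)} .
\label{rate}
\ee
Once $\epsilon$ exceeds the widths and $|\delta|$, the second factor in $P_{aa}$
is of order one. A modest mixing term thus lets the doublet decay through the
singlet self-coupling. The heavier parent costs a factor of about 70 in $\K$. As
we show next, this is outweighed by a width about 200 times larger than
$\Gamma(A\to sa)$ can be, and by having two pseudoscalars in each event.

\section{Realisation in NMSSM}
\label{sec:nmssm}

We use the same model as \cite{BOPS}, the general NMSSM with real parameters
\cite{EHT}:
\begin{align}
W&=W_{\rm Yukawa}+\lambda SH_uH_d+\xi_FS+\tfrac12\mu'S^2+\tfrac13\kappa S^3,\\
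V_{\rm soft}&=m_{H_u}^2|H_u|^2+m_{H_d}^2|H_d|^2+m_S^2|S|^2\nonumber\\
&\quad+\big[(m_3^2+\lambda A_\lambda S)H_uH_d+\tfrac13\kappa A_\kappa S^3
+\tfrac12m_S'^2S^2+\xi_SS+{\rm h.c.}\big].
\end{align}
We write $S=v_s+z$ with $z=(s+ia)/\sqrt2=\rho e^{i\varphi}$. The higgsino and
singlino mass parameters are $\mu=\lambda v_s$ and $M=\mu'+2\kappa v_s$.

Let $\tilde H_d$ be the conjugate doublet, with $H_uH_d=-\tilde H_d^\dagger H_u$.
We introduce $\Phi$ and $\Phi'$ by
$H_u=\sin\beta\,\Phi-\cos\beta\,\Phi'$ and
$\tilde H_d=\cos\beta\,\Phi+\sin\beta\,\Phi'$. In the vacuum $|\Phi|^2=v^2/2$ and
$\Phi'=0$. The neutral component of $\Phi'$ is $(H+iA)/\sqrt2$. Define
\be
s_2=\sin2\beta,\quad c_2=-\cos2\beta>0,\quad
w=|\Phi|^2-|\Phi'|^2-\tfrac12v^2,\quad R+iI=\Phi^\dagger\Phi' .
\ee
The deviations of $\tilde H_d^\dagger H_u$, $|H_u|^2-|H_d|^2$ and
$|H_u|^2+|H_d|^2$ from their vacuum values are, respectively,
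\be
x=\tfrac12s_2w+c_2R-iI,\qquad d=c_2w-2s_2R,\qquad n=w+2|\Phi'|^2 .
\label{xdn}
\ee
The tree-level Higgs potential, measured from the vacuum, is then exactly
\be
V=V_S+\lambda^2|x|^2-2\lambda\,{\rm Re}(J^*x)+Un+m_D^2|\Phi'|^2+kd^2
+\tfrac12g^2|H_u^\dagger H_d|^2,
\label{V}
\ee
where $k=m_Z^2/2v^2$ and
\begin{align}
J&=\kappa z^2+Mz+A_\lambda z^*, &
U&=2\lambda\mu\rho\cos\varphi+\lambda^2\rho^2,\\
u&=M\cos\varphi+\tfrac13A_\kappa\cos3\varphi, &
q&=m_s^2\cos^2\varphi+m_a^2\sin^2\varphi,
\end{align}
\be
V_S=\kappa^2\rho^4+2\kappa u\rho^3+q\rho^2
=\rho^2\big[(\kappa\rho+u)^2+q-u^2\big].
\label{VS}
\ee
To obtain (\ref{V}), expand the $F$-, $D$- and soft terms in $z$, $x$, $d$ and
$n$. Stationarity removes the term linear in $z$. It also reduces the
$z$-independent terms linear in $x$, $d$, $n$ to a multiple of $|\Phi'|^2$. The
six parameters $m^2_{H_u}$, $m^2_{H_d}$, $m_3^2$, $m_S^2$, $m_S'^2$, $\xi_S$ have
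been traded for $v$, $\tan\beta$, $\mu$, $m_D$, $m_s$, $m_a$, which can be chosen
independently.

From (\ref{V}) we read off $m_{H,A}^2=m_D^2+{\cal O}(v^2)$ and
\begin{align}
|M^2_{Aa}|&=\frac{v}{\sqrt2}|\lambda(A_\lambda-M)|, &
|M^2_{Hs}|&=\frac{vc_2}{\sqrt2}|\lambda(A_\lambda+M)|,\label{mix}\\
|g_{Asa}|&=|\lambda\kappa|v, &
g_{saa}&=\sqrt2\,\kappa\,(M-A_\kappa).\label{cubic}
\end{align}
The choice $A_\lambda=M$ makes $a$ a pure singlet while $H$ and $s$ still mix.
Mixing among the scalars only distributes $g_{Asa}^2$ over the mass eigenstates,
so (\ref{oldbound}) also bounds the sum over them.

We first ask how large $g_{Asa}$ can be. Let $\tau=\ln(Q/Q_0)/16\pi^2$ with
$Q_0=1.6$~TeV, so that $Q=2\times10^{16}$~GeV corresponds to $\tau_G=0.191$.
Neglecting sparticle thresholds, the one-loop RGEs are \cite{EHT}
\begin{align}
\partial_\tau\ln\kappa&=6\kappa^2+6\lambda^2,\nonumber\\
\partial_\tau\ln\lambda&=4\lambda^2+2\kappa^2+Y,\qquad
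Y=3h_t^2+3h_b^2+h_\tau^2-3g^2-g'^2,\nonumber\\
\partial_\tau\ln h_t&=6h_t^2+h_b^2+\lambda^2-G_t,\label{RGE}\\
\partial_\tau\ln h_b&=6h_b^2+h_t^2+h_\tau^2+\lambda^2-G_b,\nonumber\\
\partial_\tau\ln h_\tau&=4h_\tau^2+3h_b^2+\lambda^2-3g^2-3g'^2,\nonumber
\end{align}
where $G_t=\frac{16}3g_3^2+3g^2+\frac{13}9g'^2$ and $G_b=G_t-\frac23g'^2$. The
gauge couplings run as $g'^{-2}=7.58-22\tau$, $g^{-2}=2.46-2\tau$ and
$g_3^{-2}=0.943+6\tau$. For $0\le\tau\le\tau_G$ this gives
\be
1.35\le3g^2+g'^2\le1.8,\qquad G_t\ge4.4,\qquad G_b\ge4.2 .
\label{gauge}
\ee
Hence
$\partial_\tau\ln|\lambda\kappa|=8\kappa^2+10\lambda^2+Y\ge17.88|\lambda\kappa|-1.8$.
This inequality is linear in $|\lambda\kappa|^{-1}$. Integrating it, we find that
the absence of a Landau pole before $\tau$ requires
\be
|\lambda\kappa|^{-1}_{Q_0}>9.93\,(1-e^{-1.8\tau}).
\label{lkbound}
\ee
At $\tau=\tau_G$ this means $|\lambda\kappa|<0.35$, and (\ref{oldbound}) becomes
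\be
\sgg(A\to sa)\lesssim0.04~{\rm fb}.
\label{oldGUT}
\ee
The familiar perturbativity limit $\lambda\lesssim0.7$ \cite{EHT} similarly turns
(\ref{habound}) into 0.05~fb.

The size of $g_{saa}$ is controlled by vacuum stability. With the doublets held
at their vacuum values, $V=V_S$. Since $u$ changes sign under
$\varphi\to\varphi+\pi$, eq.~(\ref{VS}) shows that $V_S\ge0$ everywhere if and
only if $u^2\le q$ for all $\varphi$. In terms of $t=\cos\varphi$ we have
$u(t)=(M-A_\kappa)t+\frac43A_\kappa t^3$, and so
\be
|M-A_\kappa|\,t(1-t^2)=|u(t)-t^3u(1)|\le\sqrt{q(t)}+t^3m_s,\qquad0<t<1 .
\ee
Choose $t^2=m_a/[2(m_s+m_a)]$, for which $\sqrt q=t(m_s+m_a)$. Then
$|M-A_\kappa|\le[2(m_s+m_a)^2+m_sm_a]/(2m_s+m_a)=m_s+2m_a$, that is,
\be
|g_{saa}|\le\sqrt2\,|\kappa|\,(m_s+2m_a).
\label{gmax}
\ee
This is an extremal problem of the classical Bernstein--Szeg\H{o} type. For the
singlet potential the bound is sharp. Equality holds at $M=(m_s-m_a)/2$ and
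$A_\kappa=3(m_s+m_a)/2$, where $V_S=|\kappa z^2+(m_ss-im_aa)/\sqrt2|^2$.

The first RGE requires $\kappa^2<1/(12\tau_G)=0.44$. Eq.~(\ref{gmax}) then allows
$\Gamma_{aa}$ up to 18~GeV at $m_s=1.6$~TeV. By (\ref{recip}) and (\ref{rate}),
$\sgg\le(2B-B^2)\,0.74\,\K\,\Gamma_{aa}$. The resulting bound peaks at
$m_s\simeq1.6$~TeV, so in the resonant regime described by (\ref{rate})
\be
\sgg(s\to aa)\lesssim0.5~{\rm fb}.
\label{newGUT}
\ee

Condition (\ref{gmax}) is only necessary. Large cubic terms can also create
deeper minima in which the doublets are displaced. Such minima have been studied
along special directions and numerically, for example in \cite{MNZ,FT,Beuria}.
We exclude all of them at once by completing squares. Define
\begin{align}
J_0&=\rho\,e^{2i\varphi}(\kappa\rho+u), &
j&=Me^{i\varphi}+A_\lambda e^{-i\varphi}-ue^{2i\varphi}\equiv j_R+ij_I,\\
D&=\frac{\lambda\rho}{c_2}(s_2j_R-2\mu\cos\varphi), &
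\hat\jmath&=\frac{j_R-2\mu s_2\cos\varphi}{c_2}+ij_I .
\end{align}
Since $J=J_0+\rho j$, the first three terms of (\ref{V}) equal
\be
|J_0-\lambda x|^2+\rho^2(q-u^2)-2\lambda\rho\,{\rm Re}(j^*x).
\ee
We also write $kd^2=k(d-D/2k)^2+Dd-D^2/4k$. By (\ref{xdn}), the leftover terms
linear in $x$, $n$ and $d$ combine into
\be
-2\lambda\rho\,{\rm Re}(j^*x)+Un+Dd
=\lambda^2\rho^2w+2U|\Phi'|^2-2\lambda\rho\,{\rm Re}(\hat\jmath\,\Phi^\dagger\Phi').
\ee
Inserting the definition of $w$ gives the identity
\begin{align}
V={}&|J_0-\lambda x|^2+|\lambda\rho\,\Phi-\hat\jmath\,\Phi'|^2
+k\Big(d-\frac D{2k}\Big)^2+\tfrac12g^2|H_u^\dagger H_d|^2\nonumber\\
&+(\lambda\rho+2\mu\cos\varphi)^2|\Phi'|^2+\Delta_1|\Phi'|^2+\Delta_2\rho^2,
\label{SOS}
\end{align}
where
\begin{align}
\Delta_1(\varphi)&=m_D^2-|\hat\jmath|^2-4\mu^2\cos^2\varphi,\\
\Delta_2(\varphi)&=q-u^2-\lambda^2
\left[\frac{(2\mu\cos\varphi-s_2j_R)^2}{4kc_2^2}+\frac{v^2}2\right].
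\end{align}
{\it If $\Delta_1$ and $\Delta_2$ are positive for every $\varphi$, the
electroweak vacuum is the unique global minimum of $V$, up to gauge
transformations.} Indeed, $V\ge0$, and $V=0$ forces $\rho=0$ and $\Phi'=0$. It
then forces $d=0$, so that $|\Phi|^2=v^2/2$. The argument covers the Higgs
directions that break CP or electric charge, and it holds for any $\kappa$.

We now choose $\lambda=0.2$, $\kappa=0.6$, $10\le\tan\beta\le25$ and, in TeV,
\be
m_a=0.75,\quad m_s=m_D=1.6,\quad\mu=0.38,\quad M=A_\lambda=0.8,\quad
A_\kappa=-1.5 .
\label{point}
\ee
This gives $g_{saa}=1.95$~TeV, which is $74\%$ of the bound (\ref{gmax}).

To check stability, put $y=\cos^2\varphi$. Then $u=(2.3-2y)\cos\varphi$ and
$j_R=p\cos\varphi$, where $p=3.9-6.6y+4y^2$ lies between 1.17 and 3.9. For
$\tan\beta\ge10$ we have $2\mu s_2\le p\le2\mu\tan\beta$. As
$s_2/(1-c_2)=\tan\beta$, this is equivalent to $0\le(p-2\mu s_2)/c_2\le p$. Hence
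$|\hat\jmath|^2\le|j|^2=y(15.21-30.32y+16.8y^2)$, and
\be
\Delta_1\ge2.56-15.7876y+30.32y^2-16.8y^3>0.016 .
\ee
The minimum on $[0,1]$ is at $y=0.381$. Similarly,
\be
q-u^2=0.5625-3.2925y+9.2y^2-4y^3>0.239,
\ee
with the minimum at $y=0.207$. Using $|2\mu-s_2p|\le2\mu$, $4k>0.27$,
$c_2^2>0.96$ and $v^2/2<0.07$, we find $\Delta_2>0.239-0.092>0$. The vacuum is
therefore the global minimum. The proof is unchanged if all masses in
(\ref{point}) are multiplied by a common factor of at least $2/3$, because
$v^2/2<0.07$ still holds in the rescaled unit.

To check perturbativity, note that at $Q_0$ we have $h_t^2\le0.71$,
$h_b^2\le0.11$ and $h_\tau^2\le0.066$. The couplings thus start in the region
\be
\lambda^2\le\kappa^2/9,\qquad h_t^2\le0.9\kappa^2+0.39,\qquad
h_b^2\le\kappa^2/3,\qquad h_\tau^2\le\kappa^2/5 .
\label{region}
\ee
Also $\kappa^2\ge0.36$ throughout, since $\kappa$ grows. On the four respective
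boundaries of (\ref{region}), eqs.~(\ref{RGE}) and (\ref{gauge}) give
\begin{align}
\partial_\tau\ln(\lambda/\kappa)&\le-0.1\kappa^2-0.18,&
\partial_\tau(h_t^2-0.9\kappa^2)&\le-0.48\kappa^4+0.77\kappa^2-1.6,\nonumber\\
\partial_\tau\ln(h_b/\kappa)&\le-2.9\kappa^2,&
\partial_\tau\ln(h_\tau/\kappa)&\le-4.2\kappa^2 .
\end{align}
All the right-hand sides are negative, so the flow cannot leave the region.
Inside it $\partial_\tau\kappa^{-2}\ge-40/3$, and therefore
\be
\kappa^{-2}(\tau_G)\ge\frac1{0.36}-\frac{40}3\times0.191>0.23 .
\ee
Every Yukawa coupling stays below 2.1 up to $2\times10^{16}$~GeV. For comparison,
the cut-off in \cite{BOPS} is the scale at which $\lambda$ or $\kappa$ reaches 5.

It remains to evaluate the rate. Eq.~(\ref{Gaa}) gives $\Gamma_{aa}=8.24$~GeV.
The decay of $s$ into two singlinos has no phase space, since $M=m_s/2$. Besides
(\ref{Gff}), the competing widths are
\begin{align}
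\Gamma(s\to\tilde h\tilde h)&=\frac{\lambda^2m_s}{8\pi}
\Big(1-\frac{4\mu^2}{m_s^2}\Big)^{3/2}=1.74~{\rm GeV},\\
\Gamma(s\to hh,WW,ZZ)&\simeq\frac{\lambda^2(\mu-Ms_2)^2}{4\pi m_s}
\le0.2~{\rm GeV},\\
\Gamma(H\to\tilde s\tilde h)&\simeq\frac{\lambda^2m_H}{16\pi}
\Big(1-\frac{M^2+\mu^2}{m_H^2}\Big)
\bar\lambda^{1/2}\Big(\frac{M^2}{m_H^2},\frac{\mu^2}{m_H^2}\Big)=0.58~{\rm GeV}.
\end{align}
The results of (\ref{rate}) are collected in Table~\ref{tab}. The two poles lie
about 17~GeV on either side of $m_s$. Averaging the product of luminosity and
$aa$ phase space over them changes it by about $1\%$. We have also neglected the
direct $Haa$ vertex, $\lambda\kappa vc_2$, which is $1.5\%$ of $g_{saa}$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$m_a$&$\tan\beta$&$\Gamma_H$&$\Gamma_s$&$\Gamma_{aa}$&$\epsilon$&$P_{aa}$&
$\sigma_0$&$\sgg$&$\sigma_{\tau\tau}$\\
\hline
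750&20&9.8&10.2&8.2&17.3&0.38&2.0&0.10&0.41\\
750&25&14.8&10.2&8.2&17.3&0.29&3.1&0.12&0.71\\
500&10&2.4&6.7&5.5&17.1&0.60&5.5&0.44&0.66\\
\hline
\end{tabular}
\caption{Examples with $\lambda=0.2$ and $\kappa=0.6$. Masses, widths and
$\epsilon$ are in GeV. Cross sections are in fb and include only $b\bar b$
production. The first two rows use (\ref{point}). In the third, all masses in
(\ref{point}) are multiplied by $2/3$.}
\label{tab}
\end{table}

At 750~GeV the rate of 0.12~fb is about three times the upper bound
(\ref{oldGUT}), and more than twice the bound for $A\to ha$ and $H\to Za$. To
match it, the cascade $A\to sa$ would need $|\lambda\kappa|\gtrsim0.6$. By
(\ref{lkbound}) it would then have a Landau pole below $3\times10^{10}$~GeV. The
third row shows that the mechanism also works at other masses, but we claim the
advantage in rate only at 750~GeV.

The signal tolerates sizeable departures from (\ref{point}). Mixing with $A$
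halves ${\rm BR}(a\to\gamma\gamma)$ when
$\theta_{Aa}^2\Gamma_{f\bar f}(m_a)=\Gamma(a\to\gamma\gamma)/B$. For
$\tan\beta=25$ this happens at $|\theta_{Aa}|\simeq0.02\lambda$. Since
$\theta_{Aa}\simeq M^2_{Aa}/(m_A^2-m_a^2)$, eq.~(\ref{mix}) gives the window
\be
|A_\lambda-M|\lesssim0.02\,\frac{\sqrt2\,(m_A^2-m_a^2)}{v}\simeq230~{\rm GeV}.
\ee
The same condition at $m_A=850$~GeV allows only 18~GeV. The probability $P_{aa}$
is halved at
\be
|m_H-m_s|=\bar\Gamma\,\big(1+4\epsilon^2/\Gamma_H\Gamma_s\big)^{1/2}
\simeq37~{\rm GeV},
\ee
or $2\%$ of the mass. This is the tightest coincidence needed for the signal.
No singlet has to be kept at 65~GeV in the presence of TeV-scale soft terms. As
in the MSSM, $m_h=125$~GeV requires heavy stops, and we do not address the
associated tuning of the weak scale.

We close with the experimental constraints. The $h$--$s$ mixing angle,
$\sqrt2\lambda v(\mu-Ms_2)/m_s^2$, is below 0.01, so $h$ is SM-like. The main
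restriction comes from $H,A\to\tau\tau$. In our examples
\be
\sigma_{\tau\tau}=\sigma_0\,\frac{\Gamma_{\tau\tau}}{\Gamma_H}
\Big(2-\frac{\Gamma_s}{\Gamma_{aa}}P_{aa}\Big).
\ee
In the $M_h^{125}$ scenario of the MSSM, ATLAS excludes $\tan\beta>8$ at 1.0~TeV
and $\tan\beta>19$ at 1.5~TeV \cite{ATLAStt}. With our formulae these boundaries
correspond to $\sigma_{\tau\tau}=0.84$ and 0.77~fb. The examples lie below these
values at masses $7\%$ higher, the second one only narrowly. This is an
approximate comparison. We have not recast multiboson searches, imposed dark
matter constraints, or studied sfermion directions and loop corrections in the
potential.

\section{Conclusions}
\label{sec:concl}

The plain NMSSM can give a narrow 750~GeV diphoton line of about 0.12~fb, from
the decay of a single particle, with couplings that are perturbative up to the
GUT scale. Relative to \cite{BOPS}, the cut-off rises from about $10^5$~GeV to
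$2\times10^{16}$~GeV, and the tuning needed for the signal relaxes from per mille
to per cent. The rate is about three times the most that $A\to sa$ can give with
the same cut-off. The bound (\ref{gmax}) and the stability criterion following
from (\ref{SOS}) do not refer to the diphoton signal, and can be used elsewhere
in the general NMSSM.

We do not reproduce the rate of at least 2.6~fb that was the target of
\cite{BOPS}. That rate is now excluded, and by our evaluation the examples of
\cite{BOPS} do not reach it either. With a stable vacuum and no Landau pole below
the GUT scale, the largest resonant rate of the process (\ref{chain}) at 750~GeV
lies between about 0.12 and 0.5~fb. We have not closed this gap.

A rate of 0.12~fb corresponds to 17 events in 139~fb$^{-1}$ before acceptance.
In about $90\%$ of them the photons are accompanied by a $WW$ or $ZZ$ pair with
the same invariant mass, and the four bosons reconstruct to 1.6~TeV. A $\tau\tau$
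signal at that mass is predicted within a factor of two of the present limit.
Both features can be tested with the Run~3 and High-Luminosity LHC data.

\end{document}
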